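# Cubulating one-relator products with torsion of every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a one-relator product of left-orderable groups whose relator is a proper power acts properly and cocompactly on a CAT(0) cube complex if and only if its factors do. When the exponent is at least 4, orderability is unnecessary: it is enough that no syllable of the relator has order two. Both bounds on the exponent are sharp.

## 1 Introduction

A group is *cubulable* if it acts properly and cocompactly on a CAT(0) cube complex. For hyperbolic groups, and for many relatively hyperbolic groups, such an action implies virtual specialness and hence linearity [Ago13, Rey23, GM22]. It is therefore useful to know which quotients of free products of cubulable groups are cubulable.

Wise cubulated $C'(1/6)$ groups [Wis04], and Martin and Steenbock extended this to $C'(1/6)$ quotients of free products [MS17]; see also [JW22]. Lauer and Wise cubulated one-relator groups with relator $w^n$ for $n\ge4$ [LaW13], and Wise's hierarchy theorem covers all $n\geq2$ [Wis21]. Stucky proved that $A*B/\langle\langle w^n\rangle\rangle$ is cubulable when $A$ and $B$ are locally indicable and cubulable and $n\ge4$ [Stu18, Theorem 1.1]. He asked whether $n=2$ and $n=3$ can be allowed, and whether virtual specialness passes from the factors to the quotient.

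An element of $A*B$ that is not conjugate into a factor is conjugate to a cyclically reduced word $w=a_1b_1\cdots a_kb_k$. We call the $a_i$ and $b_i$ its *syllables*. Our main result is the following.

**Theorem 1.1.** *Let $w=a_1b_1\cdots a_kb_k\in A*B$ be cyclically reduced, with $k\geq1$, and let $G=A*B/\langle\langle w^n\rangle\rangle$. Assume one of the following:*

*(a) $n\ge2$, and the groups $\langle a_1,\dots,a_k\rangle$ and $\langle b_1,\dots,b_k\rangle$ are left-orderable;*

*(b) $n\ge4$, and no syllable of $w$ has order two.*

*Then $G$ is cubulable if and only if $A$ and $B$ are.*

Locally indicable groups are left-orderable, so (a) answers Stucky's first question for one-relator products. Part (b) removes local indicability from his theorem and applies to all torsion-free factors.

The exponents cannot be lowered. The group $BS(1,2)$ is not CAT(0), so (a) fails for $n=1$. The Euclidean triangle groups
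$$\langle a,b\mid a^3,b^3,(ab)^3\rangle\quad\text{and}\quad\langle a,b\mid a^2,b^3,(ab)^6\rangle$$
are not cubulable [Hag14]. Thus (b) fails for $n=3$, and also fails if syllables of order two are allowed.

Call a group *virtually specially cubulable* if it acts properly and cocompactly on a CAT(0) cube complex so that a finite index subgroup acts freely with special quotient. For this form of virtual specialness we answer the second question too.

**Corollary 1.2.** *Assume (a) or (b). If $A$ and $B$ are virtually specially cubulable, then so is $G$.*

One would like a single statement containing both parts of the theorem for torsion-free factors. We do not prove this; the remaining cases are as follows.

**Question 1.3.** Is $G$ cubulable when $n\in\{2,3\}$ and $A$ and $B$ are arbitrary torsion-free cubulable groups?

### 1.1 Methods

As in [Stu18], we combine the walls of Lauer and Wise with the hyperplanes of the factors, and apply the cocompactness theorem of Hruska and Wise [HW14].

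We control diagrams with the stackings of Louder and Wilton [LoW17], in the relative form due to Chen and Lodha [CL25]. The resulting curvature count follows [DH91, CL25, GMW26]. In particular, González, Mittal and Wood [GMW26] have already proved relative hyperbolicity for left-orderable factors. The proof of properness for $n\geq4$ is modelled on Wise's treatment of $B(6)$ complexes [Wis04].

Two further ideas are needed. First, a hyperplane continued symmetrically across each 2-cell can run alongside a peripheral coset forever without entering it. To prevent this, we continue hyperplanes to edges between the factors. Walls of mixed kind also occur in [MS17], for a different reason. Second, for $n\in\{2,3\}$ we prove properness by counting crossings modulo $n$.

### 1.2 Outline

Section 2 orders the 2-cells along each edge of a complex $X$ on which $G$ acts. Sections 3 and 4 study diagrams and the geometry of $X$. We construct the walls in Section 5 and prove relative quasiconvexity in Section 6. Section 7 contains the two properness arguments, and Section 8 completes the proofs.

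## 2 Preliminaries

Put $F=A*B$ and $N=\langle\langle w^n\rangle\rangle$. Replacing $w$ by a root and increasing $n$, we assume that $w$ is not a proper power. Put $r=2k$. Left-orderable groups are torsion-free, so it suffices to treat two cases:

- the *small case*: $n\in\{2,3\}$ and (a) holds. Here we set $m=1$.
- the *large case*: $n\ge4$ and (b) holds. Here we set $m=2$.

In both cases $n\ge2m$ and no syllable has order two. Set $\omega=1/(2m-1)$.

**Theorem 2.1** ([CL25, Theorems B and F]). *Let $A_0$ and $B_0$ be countable left-orderable groups. Let $w\in A_0*B_0$ be cyclically reduced, of length at least two, and not a proper power.*

*(i) Both factors embed in $A_0*B_0/\langle\langle w\rangle\rangle$.*

*(ii) There are an action of $A_0*B_0$ on $\mathbb R$ by increasing homeomorphisms and a point $t$ fixed by $w$ such that the points $u^{-1}t$, for $u$ a nonempty prefix of $w$, are distinct.*

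In the small case, let $A_0$ and $B_0$ be the groups in (a). Then
$$F/\langle\langle w\rangle\rangle=A*_{A_0}\big(A_0*B_0/\langle\langle w\rangle\rangle\big)*_{B_0}B,$$
so $A$ and $B$ embed in $F/\langle\langle w\rangle\rangle$, and hence in $G$. In the large case they embed in $G$ by Howie's Freiheitssatz, which holds for arbitrary factors when $n\ge4$ [How89, How90].

Let $T$ be the Bass–Serre tree of $F$, and let $\ell$ be the axis of $w$. The group $F$ acts simply transitively on the edges of $T$. An element reversing $\ell$ would be conjugate to a syllable and would have order two. Hence the stabilizer of $\ell$ is $\langle w\rangle$.

**Definition 2.2 (Line/position).** A *line* is a translate of $\ell$, oriented as $\ell$ is by $w$. The *position* of a line $L$ at an edge $e\subset L$ is the $F$-orbit of $(L,e)$.

There are $r$ positions, and they repeat with period $r$ along each line. Each edge lies on exactly one line in each position. Given a total order on the positions, we say that one line is *above* another at a common edge if its position there is greater.

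**Lemma 2.3.** *There is a total order on the positions with the following properties.*

*(i) If two distinct lines share two adjacent edges, the same line is above at both.*

*(ii) In the small case, there is no cyclic sequence of lines each of which is above the next at some edge.*

*Proof.* In the small case, use Theorem 2.1(ii). Declare $g\ell\prec g'\ell$ if $g^{-1}g'\in A_0*B_0$ and $t<g^{-1}g't$. This is an $F$-invariant strict partial order. The lines through the base edge are the $u^{-1}\ell$ with $u$ a nonempty prefix of $w$, and these are totally ordered. This gives (i) and (ii).

In the large case, let $\hat A$ be free with one basis element for each set $\{a_i,a_i^{-1}\}$, and define $\hat B$ similarly. No syllable is its own inverse. Hence $w$ lifts to a word $\hat w\in\hat A*\hat B$ in which two syllables are equal, or mutually inverse, exactly when they are so in $w$. The word $\hat w$ is not a proper power, so the first paragraph orders its positions, which correspond to those of $w$.

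Whether two lines through an edge also share an adjacent edge depends only on these equalities between syllables. Thus (i) transfers from $\hat w$ to $w$. ∎

**Definition 2.4 (Marker).** Fix such an order. An edge of a line is a *top* or *bottom* edge of that line if the position there is greatest or least, respectively. These edges are the *markers* of the line. Top and bottom markers alternate, with one of each per period.

Since the factors embed in $G$, the group $N$ acts freely on $T$. Form a simply connected complex $X$ from the graph $N\backslash T$ by attaching one 2-cell for each $N$-orbit of lines $g\ell$, along the loop $g\ell/\langle gw^ng^{-1}\rangle$. We call these 2-cells simply *cells*. Their boundary circles have length $nr$ and inherit positions and markers.

A *point* of $X$ will mean a vertex or the midpoint of an edge. Paths and diagrams are made of half-edges, and $|\gamma|$ is the number of half-edges in $\gamma$. An arc *meets* an edge if it contains at least half of it.

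## 3 Curvature of diagrams

**Definition 3.1 (Chord/long/balanced).** A *chord* consists of a cell and two distinct points of its boundary circle. The two arcs between these points are its *sides*. An arc is *long* if it meets at least $mr$ edges, in which case it meets at least $2m$ markers. A chord is *balanced* if both sides are long.

Let $\sigma_1,\dots,\sigma_s$, with $s\geq0$, be consecutive chords in pairwise distinct cells. Let $\gamma$ be a path closing them up to a loop in $X$. We omit $\gamma$ if the chords already form a loop.

Choose a side $\alpha_i$ of each $\sigma_i$ and a van Kampen diagram for $\alpha_1\cdots\alpha_s\gamma$, minimizing the number of faces over all these choices. Along each $\alpha_i$, attach on the outside a *half-face* bounded by $\alpha_i$ and a new edge, which we identify with $\sigma_i$. The old faces are called *full*. The result $D$ is planar and contractible. We call it a *diagram for* $\sigma_1\cdots\sigma_s\gamma$.

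The two faces along an interior half-edge have different positions there. Otherwise they would be mirror images over the same cell, and they would be distinct faces because the plane is orientable. There are three possibilities:

- Two such full faces would cancel.
- Two half-faces lie in different cells, so they cannot be mirror images.
- If a full face mirrors the half-face on $\alpha_i$, push the boundary path across it. Up to backtracking, this replaces $\alpha_i$ by the other side of $\sigma_i$, and it saves a face.

Thus a face is above or below its neighbour along each interior half-edge. A corner between two interior half-edges is a *switch* if the face is above along one and below along the other.

Assign a *turning* to each corner as follows:

- a corner adjacent to a chord has turning $1/2$;
- any other corner at a vertex of $\gamma$ has turning $1$;
- each remaining corner has turning $\omega$ if it is a switch, and $0$ otherwise.

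The *angle* of a corner, in units of $\pi$, is one minus its turning. The curvature of a face is $2$ minus the sum of its turnings. The curvature of a vertex $v$ is $2-\chi(\operatorname{link}v)$ minus the sum of its angles. By the combinatorial Gauss–Bonnet theorem [McW02], the total curvature of $D$ is $2$.

A face is above its neighbour at a top marker and below it at a bottom marker. Consequently:

$(*)$ *A long arc of interior half-edges in the boundary of a face contains at least $2m-1$ switches. Its inner corners have total turning at least $1$.*

**Lemma 3.2.** *The curvatures in $D$ satisfy the following bounds.*

*(i) Vertices on $\gamma$ have curvature at most $1$, and all other vertices at most $0$.*

*(ii) Full faces have curvature at most $0$. Those with no half-edge on $\gamma$ have curvature at most $-2/3$.*

*(iii) Half-faces have curvature at most $1$. Those of balanced chords have curvature at most $0$.*

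*Proof.* (i) The $d\geq2$ faces around an interior vertex lift to a cyclic sequence of lines through a point of $T$. We must show that their total turning is at most $d-2$. In the small case, Lemma 2.3(ii) gives a face above both neighbours and another below both, so there are at most $d-2$ switches. In the large case, there are no switches if $d=2$, by Lemma 2.3(i). If $d\geq3$, then $d/3\le d-2$.

The link of a boundary vertex has Euler characteristic at least $1$, so its curvature is at most $1$. If the vertex is not on $\gamma$, every component of its link is an arc ending in two corners of angle $1/2$. Its curvature is then at most $0$.

(ii) A full face with a half-edge on $\gamma$ has two corners of turning $1$. Any other full face has at least $2n$ switches, and $2n\omega\ge8/3$.

(iii) The two corners at the chord contribute turning $1$. If the side is long, its inner corners contribute at least another $1$. This follows from $(*)$ unless the side has a half-edge on $\gamma$, and in that event it has an inner corner on $\gamma$. ∎

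## 4 Geometry of the complex

**Lemma 4.1.** *No loop in $X$ consists of $s\geq1$ chords in pairwise distinct cells, at most one of which is unbalanced.*

*Proof.* By Lemma 3.2, its diagram would have total curvature at most $1$. ∎

The case $s=1$ shows that the boundary of each cell embeds. It follows that $w$ has order $n$ in $G$, and that $G$ acts on $X$ with cell stabilizers conjugate to $\langle w\rangle$, acting by rotations. Each edge lies in exactly $r$ cells, one in each position. Lemma 2.3(i) also gives:

$(**)$ *A common boundary arc of two distinct cells meets at most one marker of each.*

**Definition 4.2 (Straight path).** A sequence of consecutive balanced chords is a *straight path* if adjacent chords lie in distinct cells.

**Proposition 4.3.** *The cells $c_1,\dots,c_s$ of a straight path are pairwise distinct. So are the points $p_0,\dots,p_s$ at which its chords begin and end.*

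*Proof.* Take a shortest counterexample. Suppose first that $s>1$ and $c_1=c_s$. Then $s\geq3$ and $p_1\ne p_{s-1}$. The middle $s-2$ chords, together with the chord of $c_1$ from $p_{s-1}$ to $p_1$, contradict Lemma 4.1. Otherwise the cells are distinct and $p_0=p_s$, which contradicts the same lemma. ∎

**Proposition 4.4.** *The group $G$ is hyperbolic relative to $\{A,B\}$, and $X^{(1)}$ is a fine hyperbolic graph.*

*Proof.* Take a diagram for a closed path $\gamma$, with $s=0$. At most $|\gamma|$ faces have a half-edge on $\gamma$. By Lemma 3.2 there are at most $3|\gamma|/2$ other faces. Thus the relative presentation of $G$ has a linear relative Dehn function, which is the definition of relative hyperbolicity in [Osi06]. Since each edge lies in only $r$ cells, the same inequality makes $X^{(1)}$ fine and hyperbolic [Bow12]. ∎

Write $G_u$ for the stabilizer of a vertex $u$. We will use two standard consequences [Bow12, Tuk94]. First, $G_u\cap G_{u'}$ is finite if $u\ne u'$. Second, an infinite subgroup of $G$ either fixes a vertex or contains an element acting loxodromically on $X^{(1)}$.

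## 5 Walls embed and separate

In Sections 5–7, suppose that $A$ and $B$ act properly and cocompactly on CAT(0) cube complexes $Y_A$ and $Y_B$, with base vertices $o_A$ and $o_B$.

We construct a space $M$ by equivariantly replacing each vertex $u$ of $X$ by a copy $Y_u$ of $Y_A$ or $Y_B$. The edge of $X$ indexed by $g\in G$ becomes an *essential edge* from $go_A$ to $go_B$. For each $i$, choose geodesic edge paths from $o_A$ to $a_io_A$ and from $o_B$ to $b_io_B$. Their translates turn the boundary of each cell into an embedded loop. Along this loop we attach a regular Euclidean polygon, still called a cell.

The space $M$ is simply connected and locally finite, and $G$ acts on it properly and cocompactly.

**Definition 5.1 (Crossing/type/node).** Thicken each hyperplane of each $Y_u$ to a thin closed neighbourhood, bounded by two *parallel copies* of the hyperplane. A *crossing* of a cell $c$ is an interval in which $\partial c$ meets a thickened hyperplane. Its *type* is the $G$-orbit of the pair formed by $c$ and the interval.

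Let $\mathcal S$ be the finite set of types, together with one extra type $0$. In the interior of each essential edge choose, equivariantly, disjoint closed intervals indexed by $\mathcal S$. These intervals are the *nodes*.

For a crossing $\xi$ of $c$, let $z(\xi)$ be the node of the same type on the last essential edge of $\partial c$ before $\xi$. Such nodes are *special for* $c$. A node of nonzero type is special for exactly one cell, and the type determines the position of that cell at the node.

Let $\rho$ denote the forward rotation of $c$ through $m$ periods. For an interval $I\subset\partial c$, let $I^-$ and $I^+$ be its first and last points. Draw the following straight segments in $c$:

- an *ordinary segment* from $z^+$ to $(\rho z)^-$, for each node $z\subset\partial c$ that is not special for $c$;
- two *special segments*, from $\xi^+$ to $(\rho z(\xi))^-$ and from $\xi^-$ to $(\rho z(\xi))^+$, for each crossing $\xi$ of $c$.

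Each endpoint of a node or crossing on $\partial c$ lies on exactly one segment in $c$.

**Definition 5.2 (Wall).** Let $\Omega$ be the graph whose vertices are the endpoints of nodes and the parallel copies of hyperplanes, and whose edges are the segments. A *wall* $W$ is the union in $M$ of the pieces forming a component $\Omega_W$ of $\Omega$. A wall has *type $0$* if its nodes do. Such a wall has only ordinary segments and misses every $Y_u$.

Project $\Omega$ to $X$ by sending a node endpoint to the midpoint of its edge, and a parallel copy in $Y_u$ to $u$. Since $n\ge2m$, each segment projects to a balanced chord.

**Proposition 5.3.** *Each $\Omega_W$ is a tree. The wall $W$ meets each cell in at most one segment, and each $Y_u$ in at most one parallel copy. It separates $M$ into two components, and its stabilizer acts cocompactly on it. There are finitely many $G$-orbits of walls.*

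*Proof.* A geodesic crosses a hyperplane at most once, so a vertex of $\Omega$ has at most one incident segment in a given cell. Hence non-backtracking paths in $\Omega$ project to straight paths. Proposition 4.3 gives the first two assertions.

Thus $W$ is connected, embedded and locally two-sided. As $M$ is simply connected, its complement has two components. Finally, there are finitely many $G$-orbits of segments and of cubes in parallel copies, and each such piece determines its wall. This gives the remaining assertions. ∎

## 6 Walls are relatively quasiconvex

Consider a non-backtracking path in $\Omega$. Call one of its inner segments *extremal* if it is ordinary and its cell is above both adjacent cells of the path, or below both. These comparisons are made at the essential edges on which the segment ends.

**Lemma 6.1.** *Among any $2r+1$ consecutive segments, one is extremal.*

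*Proof.* Cut the path into *runs* at the vertices that are parallel copies. All nodes in a run have the same type. Each segment of the run has a position, namely the position of its cell at its node or nodes, and adjacent segments have different positions.

The positions cannot be monotone if the run has more than $r$ segments. Nor can they be monotone if the run begins and ends at parallel copies. In that event its first and last segments are special and of the same type, so they have equal positions.

A path with $2r+1$ segments contains a run of one of these two kinds. A local extremum inside that run is an extremal segment. ∎

**Proposition 6.2.** *The projection $\Omega_W\to X^{(1)}$ is a quasi-isometric embedding, and $\operatorname{Stab}(W)$ is relatively quasiconvex.*

*Proof.* Take a geodesic in $\Omega_W$ and a path $\gamma$ joining the projections of its ends. Let $D$ be a diagram for the resulting loop. By Lemma 3.2, the positive curvatures in $D$ sum to at most $|\gamma|+1$. The absolute values of the negative curvatures therefore do as well.

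With at most $3(|\gamma|+1)$ exceptions, an extremal chord has no end on $\gamma$, and its half-face has no half-edge on $\gamma$. We claim that, for each such chord, the half-face or one of the two ends has curvature at most $-1/3$.

Suppose both ends have curvature greater than $-1$. Then the link of each end is a single arc, whose corners other than the first and last are switches. The positions of the faces along this arc are monotone. So at each end, the half-face compares with its neighbour in $D$ just as its cell compares with the adjacent cell of the path.

By extremality, the half-face is above at both ends of its side, or below at both. The number of switches on this side is therefore even, and by $(*)$ it is at least $2m$. The curvature of the half-face is at most $1-2m\omega=-\omega\le-1/3$. This proves the claim.

Each vertex is an end of at most two chords. Hence the number of extremal segments is bounded linearly in $|\gamma|$. By Lemma 6.1, so is the length of the geodesic. The opposite inequality holds because cells have bounded size.

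Now take the union of the boundaries in $X$ of all cells containing a segment of $W$. If there are no segments, take the vertex to which $W$ projects. This subgraph is connected and quasi-isometrically embedded. It is invariant under $\operatorname{Stab}(W)$, with finitely many orbits of edges. The existence of such a subgraph characterizes relative quasiconvexity [MPW11]. ∎

The next two lemmas control the walls near a vertex space.

**Lemma 6.3.** *Suppose that $W$ misses $Y_u$. Then $\operatorname{Stab}(W)\cap G_u$ is finite, and $W$ has bounded intersection with every metric neighbourhood of $Y_u$.*

*Proof.* The group $\operatorname{Stab}(W)\cap G_u$ has bounded orbits in $X^{(1)}$, hence in the tree $\Omega_W$. It therefore fixes a point of $\Omega_W$. Segments and nodes have finite stabilizers. So if the group is infinite, it preserves a parallel copy in some $Y_{u'}$. This forces $u'=u$, a contradiction.

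The second assertion follows because $\operatorname{Stab}(W)$ acts cocompactly on $W$, the group $G_u$ acts cocompactly on $Y_u$, and $G$ acts properly on $M$. ∎

**Lemma 6.4.** *There are finitely many $G_u$-orbits of finite families of pairwise intersecting walls that meet $Y_u$.*

*Proof.* Suppose that $W$ and $W'$ meet $Y_u$ and intersect, but do not intersect within $Y_u$. Then they have segments in a common cell, or they meet a common $Y_{u'}$ with $u'\ne u$.

Follow both trees from $u$ up to these segments or to $u'$. If the two initial segments were in different cells, the two paths would together project to a straight path with a repeated cell or point. This contradicts Proposition 4.3. So the boundary of a single cell crosses both hyperplanes in $Y_u$.

Thus the hyperplanes of any family as in the statement are pairwise within a fixed distance. Cubical neighbourhoods of hyperplanes are convex. By the Helly property for convex subcomplexes, all these hyperplanes lie within a fixed distance of one vertex of $Y_u$. The lemma follows from local finiteness of $Y_u$ and cocompactness of $G_u$. ∎

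## 7 Walls separate orbits

For vertices $x,y$ of $M$, let $\#(x,y)$ be the number of walls separating them. This section proves the following.

**Proposition 7.1.** *If $g\in G$ is loxodromic on $X^{(1)}$, then $\#(x,g^ix)$ is unbounded as $i\to\infty$.*

### 7.1 The large case

Here $m=2$. Let $\gamma$ be a geodesic between vertices of $X$. We regard walls of type $0$ as lying in $X$.

**Lemma 7.2.** *Suppose a wall $W$ of type $0$ meets an edge $e$ of $\gamma$, and meets $\gamma$ again elsewhere. Then there is a cell containing $e$ in which one side of the chord of $W$ has the following form. It consists of a subpath of $\gamma$ starting at the midpoint of $e$, followed by a possibly empty arc meeting at most one marker.*

*Proof.* Take a shortest path in $\Omega_W$ from $e$ back to $\gamma$, and close it up by a subpath $\gamma'$ of $\gamma$. This loop is embedded, so its diagram $D$ is a disc.

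Change the turnings at the vertices of $\gamma'$. A corner there that is not adjacent to a chord receives turning $1$, $1/2$ or $0$, according as it has zero, one or two half-edges on $\gamma'$. Statement $(*)$ still holds.

Inner vertices of $\gamma'$ now have curvature $0$. An endpoint has curvature $1/2$ if the half-face whose chord ends there continues along $\gamma'$, and curvature $0$ otherwise. Charge this curvature to that half-face. Vertices off $\gamma'$, and faces with no half-edge on $\gamma'$, still have nonpositive curvature.

Consider a full face with a half-edge on $\gamma'$. Each of its maximal arcs on $\gamma'$ contributes turning $1$ at its two ends. If there is only one such arc, it has length at most $nr/2$, since $\gamma$ is geodesic. The complementary arc is then long. In either event the face has nonpositive curvature.

Finally, consider a half-face with $a\ge1$ maximal arcs on $\gamma'$. Suppose that $j$ of their $2a$ ends are ends of its chord. Let $\tau$ be the total turning at the inner corners of its side that are not ends of these arcs. Its curvature, including the charges, is
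$$1-\frac{2a-j}{2}-\tau+\frac j2=1-a+j-\tau\le j.$$
The numbers $j$ sum to at most $2$, and the total curvature is $2$. Hence the first half-face continues along $\gamma'$ from $e$, and has $a=1$ and $\tau=0$. The rest of its side has no switch, so it meets at most one marker. ∎

**Lemma 7.3.** *Every edge $e$ of $\gamma$ is within $nr/2$ edges of an edge carrying a wall of type $0$ that meets $\gamma$ exactly once.*

*Proof.* We may assume that a wall of type $0$ through $e$ meets $\gamma$ again. Lemma 7.2 gives a cell $c$ and a maximal common arc $J\ni e$ of $\gamma$ and $\partial c$ containing at least three markers of $c$. The length of $J$ is at most $nr/2$.

Orient $\gamma$, and let $f$ be the last but one of the markers in $J$. Let $W$ be the wall through the forward endpoint of the node of type $0$ on $f$. In every cell containing $f$, the side of the chord of $W$ that starts forwards along $\gamma$ spans two periods. The other side spans $n-2$ periods.

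Suppose that $W$ meets $\gamma$ again. Let $d$ and $P\subset\gamma$ be the cell and subpath given by Lemma 7.2. Then $P$ meets at least three markers of $d$.

If $d\ne c$, then $(**)$ shows that $P\not\subset J$. So $P$ contains the whole part of $J$ on one side of the midpoint of $f$. That part meets at least two markers of $c$, contrary to $(**)$.

If $d=c$ and $P$ runs forwards, the side meets five markers. Then $P$ meets at least four, whereas only two are available in $J$.

If $d=c$ and $P$ runs backwards, the side meets $2(n-2)+1$ markers, and $P$ meets at least $2(n-2)$. Counting also the marker after $f$, the arc $J$ contains at least $2(n-2)+1$ markers. Its length therefore exceeds $(n-2)r\ge nr/2$, a contradiction. ∎

A wall that meets $\gamma$ once separates the vertex spaces at the ends of $\gamma$. So $\#(x,y)$ is at least $1/(nr+1)$ times the distance between the projections of $x$ and $y$ in $X^{(1)}$. This proves Proposition 7.1 in the large case.

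### 7.2 The small case

Here $m=\omega=1$. All chains and counts have coefficients in $\mathbb Z/n$. Let $R$ be the kernel of $G\to F/\langle\langle w\rangle\rangle$. It contains the rotations of all cells. It acts freely on the vertices and edges of $X$, since $A$ and $B$ embed in $F/\langle\langle w\rangle\rangle$.

In a cell, a rotation orbit of $n$ non-special nodes and its ordinary segments bound a convex polygon, which we call a *hub*. A crossing $\xi$, the node $\rho z(\xi)$ and the two special segments between them bound a *strip*. Join nodes and thickened hyperplanes by hubs and strips, and call each resulting abstract component a *web*.

The chord between any two nodes of a hub is balanced. By Proposition 4.3, each web therefore embeds in $M$ and meets each cell in at most one hub or strip. Its frontier is a union of walls, and each wall belongs to exactly one web.

A *weighting* of a web assigns elements of $\mathbb Z/n$ to its transversely oriented nodes and hyperplanes. We require that reversing an orientation changes the sign, and that the weights crossed by the boundary of any cell sum to zero.

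**Lemma 7.4.** *If the weights crossed by an edge path have nonzero sum, then a wall of the web separates the endpoints of the path.*

*Proof.* Since $M$ is simply connected, this sum is the change in a locally constant function on the complement of the web. So the endpoints lie in different components of that complement.

Let $W$ be the first wall of the web that the path crosses. The component of $M\setminus W$ containing the initial point is disjoint from the web. It therefore does not contain the terminal point. ∎

Declare two vertices, or two edges, of $X$ to be equivalent if they lie in a common cell and differ by one of its rotations. This generates *vertex classes* and *edge classes*. An edge class is exactly the set of essential edges met by a web of type $0$.

Orient essential edges from their $A$-ends to their $B$-ends. The *count* of a set of essential edges along a path is the signed number of times the path traverses them, modulo $n$. Counts of transversely oriented hyperplanes are defined similarly.

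Giving every node of a type $0$ web the weight $1$ defines a weighting. By Lemma 7.4, each edge class with nonzero count along a path supplies a wall separating its endpoints.

*Proof of Proposition 7.1 in the small case.* Suppose that $\#(x,g^ix)\le K$ for all $i$. Boundedness is independent of $x$ and passes to powers of $g$. Choose an edge path $\gamma_1$ from $x$ to $gx$, and put
$$\gamma_i=\gamma_1(g\gamma_1)\cdots(g^{i-1}\gamma_1).$$
At most $K$ edge classes have nonzero count along $\gamma_i$. We will use the following observation.

$(\dagger)$ *Let $\langle g\rangle$ act freely on a set, and let $\eta$ be a finitely supported function on that set. If the supports of $\eta+g\eta+\dots+g^{i-1}\eta$ have bounded size, then $\eta=(g-1)\zeta$ for some finitely supported $\zeta$.*

Indeed, the hypothesis forces $\eta$ to sum to zero on each orbit.

**Case 1: no nontrivial power of $g$ lies in $R$.** Remove the cells from $M$, and let $\bar M$ be the quotient by $R$. It consists of copies of $Y_A$ and $Y_B$ joined by essential edges, and $\langle g\rangle$ acts freely on these edges. The preimage of an essential edge of $\bar M$ is a union of edge classes. So at most $K$ essential edges of $\bar M$ have nonzero count along $\gamma_i$.

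We claim that at most $K+K|\mathcal S|$ hyperplanes of $\bar M$ have nonzero count along $\gamma_i$. Given a transversely oriented hyperplane $\mathfrak h$ of $\bar M$, give all its lifts weight $1$. For each crossing $\xi$ on a lift, give $z(\xi)$ the weight opposite to that of $\xi$, both read along the boundary of their cell. Set all other weights to zero.

These weights are $R$-invariant. They cancel on strips and sum to zero on hubs, so they define a weighting of every web. Within a web, either all weights vanish or none do. Hence a given web has nonzero weights for at most one $\mathfrak h$. By Lemma 7.4, the total weight along $\gamma_i$ is nonzero for at most $K$ choices of $\mathfrak h$.

This total is the count of $\mathfrak h$ plus a signed sum of counts of essential edges of $\bar M$. Each such edge occurs for at most $|\mathcal S|$ choices of $\mathfrak h$. The claim follows.

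Now regard the $\gamma_i$ as chains in $\bar M$. By $(\dagger)$, the essential part of $\gamma_1$ equals $(g-1)\zeta$ for a finite chain $\zeta$ of essential edges. Put $\mu=x-\partial\zeta$. The chain $\gamma_i-(g^i-1)\zeta$ lies in the vertex spaces and has boundary $(g^i-1)\mu$.

Call the sum of the coefficients of $\mu$ in a vertex space the *mass* of that space. The case $i=1$ shows that mass is $g$-invariant. The total mass is $1$, and only finitely many vertex spaces have nonzero mass. So some vertex space $Y$ of nonzero mass is preserved by a power $g^j$ with $j\geq1$.

Let $i$ be a multiple of $j$. Suppose a hyperplane of $Y$ separates the support of $\mu|_Y$ from its $g^i$-translate. Its count along $\gamma_i$ is plus or minus the mass of $Y$, and so is nonzero. Now $g^j$ acts on $Y$ as an infinite order element of a conjugate of $A$ or $B$. By properness, the number of such hyperplanes tends to infinity with $i$. This contradicts the claim.

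**Case 2: a nontrivial power of $g$ lies in $R$.** We may assume that $g\in R$. Consider the graph whose vertices and edges are the vertex and edge classes.

Suppose $\langle g\rangle$ acts freely on its vertices. Then it acts freely on its edges, and $(\dagger)$ gives $\gamma_1=(g-1)\zeta$ in this graph. The chain $x-\partial\zeta$ is then finite, $g$-invariant and nonzero, which is impossible. So, after passing to a power, $g$ preserves a vertex class.

Form a bipartite graph from the vertices in this class and the pairs (cell, rotation orbit of these vertices in the cell), joined by incidence. By Proposition 4.3 this graph is a tree. The loxodromic element $g$ fixes no vertex or cell of $X$, so it has an axis in the tree. The axis gives a bi-infinite straight path, with chords from $v_{i-1}$ to $v_i$ in cells $c_i$. The element $g$ shifts the indices by some $q\neq0$.

By Lemma 2.3(ii), comparisons along the edges at a vertex generate a partial order on the cells containing that vertex. Let $h_i$ be the unique element of $R$ with $h_iv_0=v_i$. Then $h_ih_{i-1}^{-1}$ is a rotation of $c_i$, so
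$$d_i:=h_i^{-1}c_i=h_{i-1}^{-1}c_i.$$
Thus $h_i^{-1}$ takes the pair $(c_i,c_{i+1})$ at $v_i$ to the pair $(d_i,d_{i+1})$ at $v_0$. Since $g\in R$, we have $h_{i+q}=gh_i$, and the sequence $(d_i)$ is periodic.

Choose a maximal member of this sequence. After reindexing, $c_0$ is not less than $c_1$ at $v_0$, and is not less than $c_{-1}$ at $v_{-1}$.

Let $E$ be the class of a bottom edge of $c_0$. The edges of $E$ in $c_0$ are exactly its $n$ bottom edges. We claim that no other $c_j$ contains an edge of $E$.

Suppose otherwise. Take a shortest straight path through the hubs of the web of $E$, from a midpoint $p$ in $c_0$ to a midpoint $p'$ in some $c_j$ with $j\ne0$. This path may be trivial. By minimality, none of its chords lies in any $c_i$. By symmetry we may assume $j>0$.

Close this path up with the chord from $p'$ to $v_{j-1}$ in $c_j$, the chords of the axis back to $v_0$, and the chord from $v_0$ to $p$ in $c_0$. All the cells used are distinct, and only the chords in $c_0$ and $c_j$ can be unbalanced. By Lemma 3.2, the half-face in $c_0$ has curvature $1$, and every vertex of the diagram has curvature $0$.

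This half-face has no switch and is below its neighbour at $p$. It is therefore below its neighbour at $v_0$ as well. Since $v_0$ has curvature $0$, its link is one arc from $c_0$ to $c_1$, and every intermediate corner is a switch. So the cells increase along this arc, and $c_0$ is less than $c_1$ at $v_0$. This contradiction proves the claim.

Follow the axis using one side of each chord. In $c_0$ this path traverses between $1$ and $n-1$ edges of $E$, all in the same direction. It traverses no other edge of $E$. Hence $E$ has nonzero count along every subpath from $v_{-i}$ to $v_i$ with $i\geq1$.

The translates of $E$ under $\langle g\rangle$ are distinct, and each has the same property for all large $i$. So the number of walls separating $Y_{v_{-iq}}$ from its translate $g^{2i}Y_{v_{-iq}}$ tends to infinity. This contradicts the boundedness of $\#(x,g^ix)$. ∎

## 8 Existence of the action

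Let $C$ be the CAT(0) cube complex dual to the walls of $M$, as in [HW14]. Its hyperplanes correspond to the walls, and two hyperplanes cross exactly when their walls intersect. The vertices of $M$ map equivariantly to $C$, and the distance between the images of $x$ and $y$ is $\#(x,y)$.

For $Y\subset M$, consider the halfspaces that have unbounded intersection with some metric neighbourhood of $Y$. Let $C_*(Y)$ be the convex subcomplex of $C$ dual to this collection. Its hyperplanes correspond to the walls both of whose halfspaces belong to the collection.

**Theorem 8.1** ([HW14, Theorem 7.12]). *Let $G$ be hyperbolic relative to a finite family $\mathbb P$. Suppose $G$ acts properly and cocompactly by isometries on a length space with walls, with finitely many orbits of walls. Suppose each wall stabilizer is relatively quasiconvex and acts cocompactly on its wall. For each $P\in\mathbb P$, let $Y_P$ be a nonempty $P$-invariant and $P$-cocompact subspace. Then there is a compact subcomplex $C_0$ of the dual cube complex $C$ such that*
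$$C=GC_0\cup\bigcup_{P\in\mathbb P}G\,C_*(Y_P).$$

*Proof of Theorem 1.1.* Suppose that $A$ and $B$ are cubulable. Let $\mathbb P$ consist of those of $A$ and $B$ that are infinite. For $P\in\mathbb P$, let $Y_P$ be the vertex space that $P$ stabilizes. Propositions 4.4, 5.3 and 6.2 verify the hypotheses of Theorem 8.1.

Suppose a wall misses $Y_P$. By Lemma 6.3, its halfspace not containing $Y_P$ has bounded intersection with every neighbourhood of $Y_P$. Hence all hyperplanes of $C_*(Y_P)$ come from walls that meet $Y_P$. A maximal cube is determined by its hyperplanes. Lemma 6.4 therefore shows that $C_*(Y_P)$ is finite dimensional and $P$-cocompact. So $G$ acts cocompactly on $C$.

Let $Q$ be the stabilizer of a vertex of $C$. Then $\#(x,gx)$ is bounded for $g\in Q$. By Proposition 7.1, $Q$ contains no loxodromic element. If $Q$ were infinite, it would thus lie in some $G_u$.

By Proposition 5.3, $\#(x,y)$ is at least the combinatorial distance in $Y_u$ whenever $x,y\in Y_u$. So $Q$ would have bounded orbits in $Y_u$, contrary to properness of the action of $G_u$. Hence $Q$ is finite. A cocompact action with finite vertex stabilizers is proper, and $G$ is cubulable.

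Conversely, suppose that $G$ is cubulable. When a relatively hyperbolic group acts properly and cocompactly on a CAT(0) cube complex, each peripheral subgroup acts cocompactly on a convex subcomplex [SW15, Theorem 1.1]. By Proposition 4.4, $A$ and $B$ are therefore cubulable. ∎

*Proof of Corollary 1.2.* Build $C$ from virtually special actions on $Y_A$ and $Y_B$. By [GM22, Theorem A], the action of $G$ on $C$ is virtually special provided the following holds. For each $P\in\mathbb P$ and all hyperplane stabilizers $S_1,S_2$, the sets $S_1\cap P$ and $(S_1\cap P)(S_2\cap P)$ are separable in $P$.

The $S_i$ are wall stabilizers. By Lemma 6.3 and Proposition 5.3, each $S_i\cap P$ is finite or is the stabilizer of a parallel copy of a hyperplane of $Y_P$. In either case it acts cocompactly on a convex subcomplex of $Y_P$. For a virtually special action, such subgroups and the products of two of them are separable [Rey23, Theorem A.1]. ∎
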